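# A short proof of homotopy invariance, stability and excision in equivariant periodic cyclic homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voigt proved that equivariant periodic cyclic homology for a bornological quantum group is homotopy invariant, stable and excisive in both variables. We give a short, complete proof by computing with words in tensor algebras. Excision comes from one telescoping formula. Stability comes from moving one tensor factor around a cyclic word.

## 1. Introduction

Let $H$ be a bornological quantum group with dual $\hat H$. For an $H$-algebra $A$ put $\mathcal DA=A\rtimes H\rtimes\hat H$. Voigt [V3] defines
$$HP^H_*(A,B)=H_*\Big(\operatorname{Hom}_{\mathsf A(H)}\big(X_H(\mathcal T\mathcal DA),\,X_H(\mathcal T\mathcal DB)\big)\Big).$$
The ingredients are recalled in §2. His main result is the following.

**Theorem** (Voigt). *Let $A$ and $B$ be $H$-algebras.*

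**(a)** *If $\Phi:A\to B\hat\otimes C^\infty[0,1]$ is an equivariant homomorphism, then $[\Phi_0]=[\Phi_1]$ in $HP_0^H(A,B)$.*

**(b)** *Let $\beta$ be a nonzero bounded equivariant bilinear form on an essential $H$-module $V$. Let $\ell(\beta;A)=V\hat\otimes A\hat\otimes V$, with product*
$$(v\otimes a\otimes w)(v'\otimes a'\otimes w')=\beta(w,v')\,v\otimes aa'\otimes w'.$$
*Then $HP_0^H(A,\ell(\beta;A))$ contains an invertible element, natural in $A$.*

**(c)** *An extension $0\to K\to E\to Q\to0$ of $H$-algebras with a bounded linear section induces natural six-term exact sequences in $HP^H_*(A,-)$ and in $HP^H_*(-,A)$.*

### Previous proofs

The proof in [V3] is a sketch that refers to the group case [V1] for details. It has three parts.

- Homotopy invariance uses the Cuntz–Quillen theory [CQ1] of quasi-free algebras, connections and the Hodge tower.
- Stability uses a twisted trace map and a matrix homotopy.
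- Excision follows Meyer's simplification [M1, M2] of the Cuntz–Quillen theorem [CQ2]. One proves several freeness statements for a left ideal $L\subset\mathcal TE$, builds a projective bimodule resolution of $L$, and computes its commutator quotient. One then applies the comparison theorem for resolutions and the uniqueness of universal locally nilpotent extensions.

This is the simplest proof I know in this generality. Its methods are still used in later variants of the theory [CMM, PV]. There are other proofs of non-equivariant excision, such as [CV, LT]. They do not apply as written, because the equivariant differential does not square to zero.

### What is new

The theorem is Voigt's. The contribution here is a proof that needs none of the machinery just listed.

1. For excision, the telescoping formula (5) replaces the freeness statements. The one-term homotopy $h(y)=y'\,dy''$ replaces the resolutions and their comparison. The result is an explicit homotopy inverse of the excision map.
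2. For stability, the $X$-complexes of the periodic tensor algebras of $V\otimes A\otimes V$ and $A\otimes V\otimes V$ turn out to be *isomorphic*. Stability then follows from a straight-line homotopy of algebra homomorphisms.

The following ideas are borrowed. The ideal $L$ is Meyer's, and so is the idea of obtaining a homomorphism $L\to TL$ from a left action, which he used for analytic cyclic homology [M1]. Formula (5) adapts Schreier's rewriting process (see [Le] for free algebras). Lemma 3 is the familiar Cartan homotopy formula for a free algebra (compare [CQ1]). The rotation in Lemma 6 is modelled on the Dennis–Waldhausen Morita argument [BM, §1.4].

No result of [V1] or [V3], and no theorem about cyclic homology, is assumed. We use these basic facts from [V2]:

- $H$ has a counit, an invertible antipode $S$, and a faithful left invariant functional $\varphi$.
- The map $y\mapsto\hat y=\varphi(\,\cdot\,y)$ is a bornological isomorphism $H\to\hat H$.
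- Essential $H$-modules form a monoidal category.
- Essential left $\hat H$-modules and essential right $H$-comodules form isomorphic categories.

As in [V3], Sweedler notation abbreviates composites of Galois maps.

## 2. Set-up

*Module* means essential left $H$-module, and $\otimes$ is the completed bornological tensor product. Maps of modules are bounded and equivariant. We write $A^+=A\oplus\mathbb C$ and $A[0,1]=A\otimes C^\infty[0,1]$. Sums, products and tensor products of subspaces always mean closed linear spans. Identities and inclusions can therefore be checked on elementary tensors.

### Rotation and the $X$-complex

For a module $V$, let $F(V)=H\otimes V$ be the anti-Yetter–Drinfeld (AYD) module with actions
$$t\cdot(x\otimes v)=t_{(3)}xS(t_{(1)})\otimes t_{(2)}v,\qquad f\cdot(x\otimes v)=f(x_{(2)})\,x_{(1)}\otimes v$$
for $t\in H$ and $f\in\hat H$. The *rotation* is the map
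$$F(V\otimes W)\to F(W\otimes V),\qquad x\otimes v\otimes w\mapsto x_{(2)}\otimes S^{-1}(x_{(1)})w\otimes v .$$
Its inverse is $x\otimes w\otimes v\mapsto x_{(2)}\otimes v\otimes x_{(1)}w$. It is clearly $\hat H$-linear. It is $H$-linear because it sends $t\cdot(x\otimes v\otimes w)$ to
$$t_{(6)}x_{(2)}S(t_{(1)})\otimes t_{(2)}S^{-1}(x_{(1)})S^{-1}(t_{(5)})t_{(4)}w\otimes t_{(3)}v,$$
where $S^{-1}(t_{(5)})t_{(4)}$ cancels. Rotation is natural in $V$ and $W$. By coassociativity, moving $w_1\otimes w_2$ to the front is the same as moving $w_2$ and then $w_1$.

From now on we suppress the factor $H$ and write the rotation as $v\otimes w\mapsto\tilde w\otimes v$. A tilde marks a factor that has been moved from the back to the front. By naturality, a module map may be applied to a factor either before or after the move.

For an $H$-algebra $D$, the equivariant $X$-complex $X(D)$ has even part $X_0(D)=F(D)$. Its odd part $X_1(D)$ is $F(D^+\otimes D)$, with $x\otimes y$ written $x\,dy$, modulo the relation
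$$x\,d(yz)=xy\,dz+\tilde zx\,dy.\tag{1}$$
We put $d1=0$. The differential is
$$\partial x=dx,\qquad \partial(x\,dy)=xy-\tilde yx .$$
By (1), $\partial^2=1-\zeta$, where $\zeta$ rotates the whole tensor.

In terms of the $H$-coaction $m\mapsto m_{[0]}\otimes m_{[1]}$ one has $\zeta(t\cdot m)=(tS^{-1}(m_{[1]}))\cdot m_{[0]}$. So every AYD-map commutes with $\zeta$. Hence AYD-maps form a complex under the graded commutator with $\partial$. In particular, $[\partial,h]=\partial h+h\partial$ is a chain map for every odd AYD-map $h$.

### Filtrations

A *filtration* of a module $V$ is a decreasing sequence of subspaces $V_n$, each spanned by images of module maps into $V$. If none is specified, then $V_n=0$. We filter $V\otimes W$ by $V_n\otimes W+V\otimes W_n$, and $F(V)$ by $H\otimes V_n$.

A map $f:V\to W$ is *continuous* if for each $n$ there is $m$ with $f(V_m)\subset W_n$. Rotations are continuous by naturality. In a *filtered algebra* $D$ the $D_n$ are ideals, so multiplication is continuous, and $X(D)$ inherits a filtration.

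Thus **any formula composed of continuous maps, multiplications and rotations is continuous**. Chain maps and chain homotopies below are continuous AYD-maps, and $\simeq$ denotes chain homotopy.

### Tensor algebras

Let $A$ be a filtered $H$-algebra, and let $TA=\bigoplus_{m\ge1}A^{\otimes m}$. We write its elements as words. Let $\mu:TA\to A$ be multiplication and $JA=\ker\mu$. We filter $TA$ by
$$(TA)_n=(JA)^n+(\text{the ideal generated by the letters in }A_n).$$
The second term is needed only for $A=L$ in §4.

Put $\omega(a,a')=\mu(aa')-aa'$, and let $G$ be the span of these elements. Define $\nu:TA\to TA$ by
$$\nu(a_1\cdots a_m)=\omega(a_1,a_2)\,\omega(a_3,a_4)\cdots,$$
leaving the last letter unchanged if $m$ is odd.

**Lemma 1.** *The map $\nu$ is a module automorphism, and*
$$(JA)^n=G^n(TA)^+=\nu\Big(\bigoplus_{m\ge2n}A^{\otimes m}\Big).$$

*Proof.* On words of length $m$, the map $\nu$ is $\pm1$ plus shorter words. So it is invertible. The second equality is clear. For $n=1$ the right side lies in $JA$ and is a complement to $A$, so it equals $JA$. It follows that $(JA)^{n+1}=G\,(JA)^n$. ∎

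The mirror image of Lemma 1 identifies the even forms under the Fedosov product with $TA$, by $a_0\,da_1\cdots da_{2n}\mapsto a_0\,\omega(a_1,a_2)\cdots\omega(a_{2n-1},a_{2n})$. So for unfiltered $A$ the periodic tensor algebra $\mathcal TA$ is the projective system $TA/(JA)^n$. Likewise $X_H(\mathcal TA)$ is the system $X(TA)/X(TA)_n$. Continuous maps induce morphisms of these systems, so it suffices to work with $X(TA)$.

Define $\delta:TA\to(TA)^+\otimes A\otimes(TA)^+$ by
$$\delta(a_1\cdots a_m)=\sum_i a_1\cdots a_{i-1}\otimes a_i\otimes a_{i+1}\cdots a_m .$$
We write $\delta x=x_-\otimes x_0\otimes x_+$, with the sum understood.

**Lemma 2.** *The map $\delta$ is continuous. The map $x\otimes a\mapsto x\,da$ is an isomorphism $F((TA)^+\otimes A)\cong X_1(TA)$, continuous in both directions.*

*Proof.* The map $\delta$ is a derivation. Applied to a product of $2n$ elements of $JA$, each of its terms leaves at least $n$ of them intact on one side. A letter from $A_n$ survives in one of the three factors. So $\delta$ is continuous. By (1), the inverse of the second map is $y\,dx\mapsto\tilde x_+yx_-\otimes x_0$. ∎

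Apart from continuity, Lemma 2 does not use the product of $A$. It holds for the tensor algebra of any module.

## 3. Homotopy invariance

**Lemma 3.** *Let $A$ and $D$ be filtered $H$-algebras, and let $\Psi:TA\to D[0,1]$ be a continuous homomorphism. Then $X(\Psi_0)\simeq X(\Psi_1)$.*

*Proof.* On right-hand sides, write $x$ for $\Psi_t(x)$ and $\dot x$ for its $t$-derivative. Using Lemma 2, define an odd map $\eta:X(TA)\to X(D)$, depending on $t$, by
$$\eta(x)=x_-\dot x_0\,dx_+,\qquad \eta(x\,da)=x\dot a\qquad(a\in A).$$
In even degree,
$$\partial\eta(x)+\eta(dx)=(x_-\dot x_0x_+-\tilde x_+x_-\dot x_0)+\tilde x_+x_-\dot x_0=\dot x .$$
In odd degree, (1) gives
$$\begin{aligned}
\partial\eta(x\,da)&=x\,d\dot a+\tilde{\dot a}\,dx,\\
\eta(xa)&=\dot x\,da+\tilde ax_-\dot x_0\,dx_+,\\
\eta(\tilde ax)&=\tilde{\dot a}\,dx+\tilde ax_-\dot x_0\,dx_+ .
\end{aligned}$$
The first line plus the second minus the third is $x\,d\dot a+\dot x\,da$. Hence $[\partial,\eta]=\frac d{dt}X(\Psi_t)$. The required homotopy is $\int_0^1\eta\,dt$, which is continuous because $\delta$ and $\Psi$ are. ∎

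**Proof of (a).** A homotopy $\Phi:A\to B[0,1]$ induces a homomorphism $TA\to(TB)[0,1]$. It maps $JA$ into $(JB)[0,1]$, so it is continuous. Lemma 3 gives
$$X(T\Phi_0)\simeq X(T\Phi_1).\tag{2}$$
Apply (2) to the homotopy $\mathcal D\Phi:\mathcal DA\to(\mathcal DB)[0,1]$. ∎

## 4. Excision

Let $0\to K\to E\xrightarrow{\pi}Q\to0$ be an extension with an *equivariant* linear section $s$. Identify $Q$ with $s(Q)$, so that $E=K\oplus Q$ as a module. The letters $e,k,q$ denote elements of $E,K,Q$. Put
$$R=TE,\qquad J=JE,\qquad I=\ker(T\pi),\qquad X'=\ker\big(X(TE)\to X(TQ)\big).$$

By Lemma 1, $\sigma=\nu\circ Ts\circ\nu^{-1}$ is a linear section of $T\pi$ that preserves the filtrations. Put $\theta=\sigma\circ T\pi$ and $\theta(1)=1$. This is a continuous projection on $R^+$ with kernel $I$. It replaces each entry of $\nu(e_1\cdots e_m)$ by its $Q$-component.

By Lemma 2, the sequence
$$0\to X'\to X(TE)\to X(TQ)\to0\tag{3}$$
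is split by the continuous AYD-maps $F(\sigma)$ and $F(\sigma^+\otimes s)$, and
$$X'_0=F(I),\qquad X'_1=F(I\otimes Q)\oplus F(R^+\otimes K).\tag{4}$$

**Proposition 4.** *The natural map $\rho:X(TK)\to X'$ is a homotopy equivalence.*

Let $L=R^+\otimes K\subset I$ be the left ideal of words ending in $K$, filtered by $L_n=J^nK$. The projection $R\to L$ that kills words ending in $Q$ is left $R$-linear. It therefore maps $J^{n+1}$ into $L_n$, and is continuous.

### Step 1. The telescoping formula

**Lemma 5.** *There is a continuous map $\nabla:I\to L\otimes R^+$, written $\nabla y=y'\otimes y''$, such that*
$$y'y''=y,\qquad\nabla(yx)=y'\otimes y''x\quad(x\in R),\qquad\nabla k=k\otimes1 .$$
*It restricts to a continuous map $L\to L\otimes L^+$.*

*Proof.* For $x\in R^+$ put $c(x,e)=\theta(x)e-\theta(xe)$. This vanishes for $x\in I$.

We claim that $c(x,e)\in L$. First, $c(x,k)=\theta(x)k$. For $e=q$ we may replace $x$ by $\theta(x)$. So we may assume $x=w$ or $x=wq_1$, where $w$ is a possibly empty product of $\omega$'s with all entries in $Q$. In the first case $c(w,q)=0$. In the second,
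$$c(wq_1,q)=(1-\theta)\big(w\,\mu(q_1q)-w\,\omega(q_1,q)\big)=wk,$$
where $k$ is the $K$-component of $\mu(q_1q)$. This proves the claim.

Now define $\nabla y=c(y_-,y_0)\otimes y_+$. On words this reads
$$\nabla(e_1\cdots e_m)=\sum_{i=1}^m\big(\theta(e_1\cdots e_{i-1})\,e_i-\theta(e_1\cdots e_i)\big)\otimes e_{i+1}\cdots e_m.\tag{5}$$
When the two factors are multiplied, the sum telescopes to $y-\theta(y)$, which is $y$ for $y\in I$. Right linearity holds because $\delta$ is a derivation and $c(I,E)=0$. Clearly $\nabla k=k\otimes 1$. Every suffix of a word in $L$ lies in $L^+$, so $\nabla L\subset L\otimes L^+$. Both continuity statements follow from the continuity of $\theta$, $\delta$ and the projection $R\to L$. ∎

### Step 2. Deforming $X'$ into $X(L)$

The natural chain map $j:X(L)\to X'$ is injective. Indeed, cutting a word after each $K$-letter shows that $L$ is the tensor algebra on the span $U$ of the words $q_1\cdots q_mk$, $m\ge0$. So $X_1(L)=F(L^+\otimes U)=F(L)$ by Lemma 2. By (1), projection onto the summand $F(R^+\otimes K)=F(L)$ in (4) is a left inverse of $j$ in odd degree. In even degree, $F(L)$ is a direct summand of $F(R)$.

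Define an odd map $h$ on $X'$ by
$$h(y)=y'\,dy''\ \text{ on }X'_0,\qquad h=0\ \text{ on }X'_1,$$
and put $g=1-[\partial,h]$. We compute $g$ on the three summands in (4).

For $y\in I$,
$$g(y)=y-(y'y''-\tilde y''y')=\tilde y''y'.$$

For $x\in R^+$ put $l=xk\in L$. Since $h(\tilde kx)=\tilde k\,dx$, relation (1) gives
$$g(x\,dk)=x\,dk-h(l)+\tilde k\,dx=dl-l'\,dl''.$$

For $y\in I$ put $z=\tilde qy'\in L$, so that $\tilde qy=zy''$. Right linearity of $\nabla$ and (1) give
$$h(yq)=y'\,d(y''q)=y\,dq+z\,dy'',\qquad h(\tilde qy)=z'\,d(z''y'')=z\,dy''+\tilde y''z'\,dz''.$$
Hence
$$g(y\,dq)=y\,dq-h(yq)+h(\tilde qy)=\tilde y''z'\,dz''.$$

Since $L$ is a left ideal and $l'',z''\in L^+$, these three formulas define a continuous map $r:X'\to X(L)$ with
$$jr=g\simeq1.\tag{6}$$
It is a chain map because $g$ is one and $j$ is injective.

### Step 3. Lifting $L$ to its tensor algebra

Put $B=TL$ and write its letters as $[l]$, with $[1]=1\in B^+$. Let $N=\ker(\mu:B\to L)$, and let $C_n$ be the ideal generated by $[L_n]$. Thus $B_n=C_n+N^n$. We construct a continuous homomorphism $\lambda:L\to B$ with
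$$\mu\lambda=1,\qquad\lambda(k)=[k].\tag{7}$$

Put $\gamma(l)=[l'][l'']$. Let $R=TE$ act on $B=L\otimes B^+$ by right $B$-module maps, with the letters acting as
$$e\triangleright[l]b=\gamma(el)\,b .$$
Lemma 5 gives $\mu(e\triangleright b)=e\,\mu(b)$ and $k\triangleright b=[k]b$. Define
$$\lambda(xk)=x\triangleright[k]\qquad(x\in R^+).$$
Then (7) holds, and $l\triangleright b=\lambda(l)b$ for all $l\in L$. So $\lambda(l_1l_2)=l_1\triangleright\lambda(l_2)=\lambda(l_1)\lambda(l_2)$.

It remains to prove continuity. Right linearity of $\nabla$ gives $\gamma(l_1)[l_2]\equiv\gamma(l_1l_2)$ modulo $BN$. Hence $e\triangleright\gamma(l)=\gamma(el')[l'']\equiv\gamma(el)$. The action preserves $BN$, so induction on word length gives
$$x\triangleright[l]\equiv\gamma(xl)\pmod{BN}\qquad(x\in R).$$
Given $n$, continuity of $\nabla$ provides $p\ge n$ with $\gamma(L_p)\subset C_n$. The definition of the action and the last congruence then give
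$$E\triangleright C_p\subset C_n,\qquad J^p\triangleright BN^i\subset C_n+BN^{i+1}\quad(i\ge0),\tag{8}$$
where $BN^0=B$.

*Claim: for all $i$ and $n$ there is $m$ with $J^m\triangleright B\subset C_n+BN^i$.*

This is trivial for $i=0$. Assume it for $i$ and all $n$. Fix $n$ and take $p$ as in (8). Elements of $G^p\subset J^p$ involve only words of length at most $2p$. So iterating the first inclusion in (8) gives $n'$ with $G^p\triangleright C_{n'}\subset C_n$. Choose $m$ for the pair $(i,n')$. Since $J^{p+m}=G^pJ^m$ by Lemma 1,
$$J^{p+m}\triangleright B\subset G^p\triangleright(C_{n'}+BN^i)\subset C_n+BN^{i+1}.$$
This proves the claim. Taking $i=n$ gives $\lambda(L_m)\subset B_n$, so $\lambda$ is continuous.

### Step 4. The homotopy inverse

Let $\iota:TK\to L$ be the inclusion, and let $\tau:L\to K$ be the homomorphism that multiplies out a word in $E$. Then $T\tau:B\to TK$ kills $C_1$ and maps $N$ into $JK$. So
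$$f=T\tau\circ\lambda:L\to TK$$
is a continuous homomorphism, and $f\iota=1$ by (7). We show that $X(f)\,r$ is a homotopy inverse of $\rho=jX(\iota)$.

Define a homomorphism $\Psi:B\to L[0,1]$ by $\Psi_t[l]=(1-t)\tau(l)+tl$. It maps $C_n$ into $L_n[0,1]$. Since $\tau\Psi_t=\tau\mu$, it maps $N$ into $(L\cap J)[0,1]$, and hence $N^{n+1}$ into $L_n[0,1]$. So $\Psi$ is continuous.

We have $\Psi_0\lambda=\iota f$ and $\Psi_1\lambda=1$. Lemma 3 gives $X(\iota f)\simeq1$, and so by (6)
$$\rho\,X(f)\,r=j\,X(\iota f)\,r\simeq jr\simeq1 .$$

For the other composite, $h$ restricts on $X(TK)$ to the map $h_K(kx)=k\,dx$. This is continuous, because splitting off the first letter maps $(JK)^{n+1}$ into $K\otimes(JK)^n$. Since $j$ is injective, $r\rho=X(\iota)(1-[\partial,h_K])$. Therefore
$$X(f)\,r\,\rho=1-[\partial,h_K]\simeq1 .$$
This proves Proposition 4. ∎

**Proof of (c).** Let $s$ be any bounded linear section of $E\to Q$. On $\mathcal DE=E\otimes H\otimes\hat H$, the quantum group acts only on the last factor. So $s\otimes1\otimes1$ is an equivariant section of the extension $\mathcal DK\to\mathcal DE\to\mathcal DQ$.

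The sequence (3) for this extension splits as a sequence of pro-AYD-modules. Applying $\operatorname{Hom}_{\mathsf A(H)}$ in either variable therefore gives a short exact sequence of $\mathbb Z/2$-graded complexes. Take its homology sequence, and use Proposition 4 to replace $X'$ by $X(T\mathcal DK)$. The result is natural because neither (3) nor $\rho$ depends on $s$. ∎

## 5. Stability

We allow pairings $\beta:W\otimes V\to\mathbb C$ of two different modules, and define $\ell(\beta;A)=V\otimes A\otimes W$ by the formula in (b).

For a module $M$ with a module map $\varepsilon:M\to\mathbb C$, let $A_M$ be the $H$-algebra $A\otimes M$ with product
$$(a\otimes m)(a'\otimes m')=\varepsilon(m)\,aa'\otimes m'.$$

**Lemma 6.** *For $(M,\varepsilon)=(W\otimes V,\beta)$ there is an isomorphism $X(TA_M)\cong X(T\ell(\beta;A))$, natural in $A$.*

*Proof.* For any $H$-algebra $D$, Lemma 2 identifies both parts of $X(TD)$ with $F(TD)$. Both may be filtered by the powers of $JD$, because $(JD)^{n+1}\subset(JD)^nD\subset(JD)^n$. On words of length $m$ the two differentials are $1+\kappa+\dots+\kappa^{m-1}$ and $1-\kappa$, where $\kappa$ rotates the last letter to the front.

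Rotating only the last factor $V$ gives isomorphisms
$$F\big((A\otimes W\otimes V)^{\otimes m}\big)\to F\big((V\otimes A\otimes W)^{\otimes m}\big).$$
They commute with $\kappa$, since both composites move $V$, then $A\otimes W$, then $V$.

On either side, multiplying two adjacent letters applies the same map $A\otimes W\otimes V\otimes A\to A$, and does not involve the moved factor. So the isomorphisms commute with $F(\nu)$. By Lemma 1 they identify the filtrations. ∎

Call a module *free* if it is isomorphic to $H\otimes Z$ with trivial action on $Z$. There are module isomorphisms
$$\begin{aligned}
H\otimes V_{\rm triv}&\to H\otimes V,& x\otimes v&\mapsto x_{(1)}\otimes x_{(2)}v,\\
V_{\rm triv}\otimes H&\to V\otimes H,& v\otimes x&\mapsto x_{(1)}v\otimes x_{(2)},
\end{aligned}\tag{9}$$
whose inverses use $S(x_{(2)})$ and $S^{-1}(x_{(1)})$ respectively. So every tensor product with a factor $H$ is free.

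**Lemma 7.** *If $M,M'$ are free and $\varepsilon,\varepsilon'$ are nonzero, then $A_M$ and $A_{M'}$ are smoothly homotopy equivalent $H$-algebras, naturally in $A$.*

*Proof.* Write $M=H\otimes Z$ and choose $m_0\in M'$ with $\varepsilon'(m_0)=1$. The map
$$u:M\to M',\qquad u(x\otimes z)=\varepsilon(x_{(1)}\otimes z)\,x_{(2)}m_0$$
is equivariant and satisfies $\varepsilon'u=\varepsilon$. So $1\otimes u:A_M\to A_{M'}$ is a homomorphism. Construct $u':M'\to M$ in the same way. The maps $(1-t)+t\,u'u$ preserve $\varepsilon$, so they induce a homotopy of homomorphisms from the identity to $1\otimes u'u$. The same holds for $uu'$. ∎

It remains to write $\mathcal DA$ in the form $\ell(\beta;\cdot)$. This is Takesaki–Takai duality, which we prove for completeness. Recall that
$$(a\rtimes x)(a'\rtimes y)=a(x_{(1)}\cdot a')\rtimes x_{(2)}y,\qquad f\cdot(a\rtimes x)=a\rtimes x_{(1)}f(x_{(2)}).$$
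The second crossed product is formed in the same way, and $H$ acts on it by $t\cdot(c\rtimes\hat y)=c\rtimes\widehat{ty}$.

Let $A^\circ$ be the algebra $A$ with $t\in H$ acting as $S^{-2}(t)$. Let $\beta_H(u,v)=\varphi(S^{-1}(v)u)$. This is a nonzero pairing on $H$, and it is equivariant for left multiplication.

**Lemma 8.** *There is a natural isomorphism of $H$-algebras $\mathcal DA\cong\ell(\beta_H;A^\circ)$.*

The map is the one in [V3], where the statement has $A$ in place of $A^\circ$. The computation below produces the twist, which has no effect on the proof of (b).

*Proof.* Put $C=A\rtimes H$ and $P=H\otimes A^\circ$. Then $\ell(\beta_H;A^\circ)=P\otimes H$ acts equivariantly on $P$ by $(p\otimes u)(v\otimes a)=\beta_H(u,v)\,pa$. Its product is $\xi(p\otimes y)=\xi p\otimes y$.

View $H$ and $A$ as multipliers of $C$, so that $xa=(x_{(1)}\cdot a)\rtimes x_{(2)}$. By (9), $\alpha(xa)=S(x)\otimes a$ defines a bornological isomorphism $\alpha:C\to P$. It satisfies $\alpha(ca)=\alpha(c)a$. The identity $ax=x_{(2)}(S^{-1}(x_{(1)})\cdot a)$ gives $\alpha(cx)=S(x)\cdot\alpha(c)$. By (9) again,
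$$\Gamma(c\rtimes\hat y)=y_{(1)}\cdot\alpha(c)\otimes y_{(2)}$$
is a module isomorphism $\mathcal DA\to P\otimes H$.

Left invariance of $\varphi$ gives $x_{(1)}\varphi(x_{(2)}u)=S^{-1}(u_{(1)})\varphi(xu_{(2)})$. This has two consequences. First, for $c'=xa$,
$$\alpha\big(c\,(\hat u\cdot c')\big)=\varphi(xu_{(2)})\,\big(u_{(1)}\cdot\alpha(c)\big)a=\Gamma(c\rtimes\hat u)\,\alpha(c').$$
Second, $f\hat z=f(S^{-1}(z_{(1)}))\,\widehat{z_{(2)}}$ in $\hat H$. Hence
$$(c\rtimes\hat y)(c'\rtimes\hat z)=c\,(\hat u\cdot c')\rtimes\widehat{z_{(2)}},\qquad u=S^{-1}(z_{(1)})y .$$
Put $\xi=\Gamma(c\rtimes\hat y)$. Then $\Gamma$ sends this product to
$$z_{(2)}\cdot\big((S^{-1}(z_{(1)})\cdot\xi)\,\alpha(c')\big)\otimes z_{(3)}=\xi\,\big(z_{(1)}\cdot\alpha(c')\big)\otimes z_{(2)}=\xi\,\Gamma(c'\rtimes\hat z).\qquad∎$$

**Proof of (b).** Since $S^{-2}$ preserves the coproduct and counit, Lemma 8 gives
$$\mathcal DA\cong\ell(\beta_H;A^\circ),\qquad \mathcal D\ell(\beta;A)\cong\ell(\beta';A^\circ),$$
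where $\beta'(w\otimes x,\,y\otimes v)=\beta(w,v)\,\beta_H(x,y)$.

By Lemma 6, we may replace these two algebras by $A^\circ_M$ and $A^\circ_{M'}$ inside $X(T\,\cdot\,)$, where
$$M=H\otimes H,\qquad M'=V^\circ\otimes H\otimes H\otimes V^\circ .$$
Both modules are free and both pairings are nonzero. Lemma 7 and (2) now give a homotopy equivalence $X(T\mathcal DA)\to X(T\mathcal D\ell(\beta;A))$, natural in $A$. Its class is the required invertible element. ∎
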